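\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\TV}{TV}

\title{A short proof of the de Bruijn--Erd\H{o}s\\ consecutive-gap conjectures, with the sharp order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ and $m_n$ be the largest and smallest sums of $r$ consecutive gaps
between the first $n$ terms of a sequence on the circle. We give a short,
self-contained proof that, for large $r$, both $\limsup(nM_n-r)$ and
$\limsup(r-nm_n)$ are at least $(\log r)/67$. This implies all three parts of
Korsky's recent theorem resolving the conjectures of de Bruijn and Erd\H{o}s.
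It also improves his two one-sided bounds from order $\sqrt{\log r}$ to the
optimal order $\log r$.
\end{abstract}

\section{Introduction}

Let $x_1,x_2,\ldots$ be distinct points of $\T=\R/\mathbb Z$, and fix an integer
$r\ge1$. The first $n>r$ points cut the circle into $n$ gaps. An
\emph{$r$-span} is the total length of $r$ consecutive gaps. Write $M_n$ and
$m_n$ for the largest and smallest $r$-spans. The average $r$-span is $r/n$, so
\begin{equation}\label{eq:avg}
 nm_n\le r\le nM_n .
\end{equation}
Put
\[
 \alpha_r=\limsup_{n\to\infty}\,(nM_n-r),\qquad
 \beta_r=\limsup_{n\to\infty}\,(r-nm_n),\qquad
 \mu_r=\limsup_{n\to\infty}\frac{M_n}{m_n}.
\]
Logarithms are natural unless a base is shown.

\paragraph{Known results.}
De Bruijn and Erd\H{o}s \cite{dBE} proved $\mu_r\ge1+1/r$. They conjectured that
$\alpha_r$, $\beta_r$ and $r(\mu_r-1)$ tend to infinity with $r$, uniformly
over all sequences. Cl\'ement and Steinerberger \cite{CS} showed that, for
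every large $r$, some sequence has $\mu_r\le1+C(\log r)/r$, where $C$ is
absolute. Korsky \cite{K} proved the three conjectures: there is an absolute
$c>0$ such that, for all large $r$ and every sequence,
\begin{equation}\label{eq:korsky}
 \alpha_r\ge c\sqrt{\log r},\qquad
 \beta_r\ge c\sqrt{\log r},\qquad
 \mu_r\ge1+\frac{\log r}{100\,r}.
\end{equation}
To our knowledge these are the best previous lower bounds for large $r$, and
\cite{K} contains the only previous proof. That proof consists of two
arguments. Each iterates a comparison of interval counts through about
$\log r$ scales, localizes to a short arc, and invokes a discrepancy theorem:
Larcher's explicit form \cite{La} of Schmidt's theorem \cite{S} for $\mu_r$,
and Hal\'asz's $L^1$ theorem \cite{H} for $\alpha_r$ and $\beta_r$.

\paragraph{What is new.}
We prove the following strengthening of \eqref{eq:korsky} by a single
elementary argument, which uses no outside discrepancy theorem and no
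localization.

\begin{theorem}\label{thm:main}
There is an absolute $r_0$ such that, for every $r\ge r_0$ and every sequence
of distinct points of $\T$,
\[
 \alpha_r\ge\frac{\log r}{67},\qquad
 \beta_r\ge\frac{\log r}{67},\qquad
 \mu_r\ge1+\frac{\log r}{67\,r}.
\]
\end{theorem}

By \eqref{eq:avg}, both $nM_n-r$ and $r-nm_n$ are at most
$n(M_n-m_n)\le r(M_n/m_n-1)$. Hence
\begin{equation}\label{eq:ratio}
 \max(\alpha_r,\beta_r)\le r(\mu_r-1).
\end{equation}
So the third bound follows from either of the first two. Moreover,
\eqref{eq:ratio} and \cite{CS} show that all three bounds are sharp up to the
value of the constant.

The proof has three steps. First, an upper bound on either $\alpha_r$ or
$\beta_r$ gives the same one-sided inequality for the discrepancy function
$D_n$. Second, averaging this inequality over time shows that $D_n$ differs
from a mean-zero function with a small upper bound by an error of small total
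variation. Third, a classical proof of Schmidt's theorem, which we give in
full, turns out to tolerate such errors.

The ideas of averaging over nearby times, using multiples of a span, and
converting a one-sided bound into an $L^1$ bound come from Korsky \cite{K}.
The recursion on maxima in Section~\ref{sec:max} is the method of Liardet
\cite{Li} and Tijdeman and Wagner \cite{TW}, as presented in \cite{La}. The new
ingredient is to measure the error in total variation. This preserves the
pointwise one-sided bound with no loss, so one argument gives all three
conclusions.

\section{Reduction to one inequality}

For real $t\ge1$, define the discrepancy function on $\T$ by
\[
 D_t(x)=\sum_{1\le i\le t}\{x_i-x\},
\]
where $\{\cdot\}$ is the fractional part. The $i$th summand is a sawtooth
with slope $-1$ and a jump of $+1$ at $x_i$. Thus, for $0<w<1$,
\begin{equation}\label{eq:count}
 D_t(x+w)-D_t(x)=\#\{i\le t: x_i\in[x,x+w)\}-\lfloor t\rfloor w .
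\end{equation}

\begin{proposition}\label{prop:main}
Let $A>0$, let $\rho$ be a real number of either sign, and let $d,q\ge1$ be
integers. Suppose that
\begin{equation}\label{eq:hyp}
 D_t(x)-D_t(x+\rho/t)\le A
 \qquad\text{for all $x\in\T$ and all real $t\ge q$.}
\end{equation}
If $|\rho|\ge64^dA$, then $A\ge d/16-5/2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming the proposition]
Put $a=(\log r)/67$ and $A=a+1$. Let $t$ be large and $n=\lfloor t\rfloor$.
Note that $t/n\to1$.

Suppose $\alpha_r<a$. Then $M_n<w:=(r+a)/t$ for all large $t$. Every arc
$[x,x+w)$ therefore contains at least $r$ of the first $n$ points, namely the
$r$ successors of the last point strictly before $x$. By \eqref{eq:count},
\[
 D_t(x)-D_t(x+w)\le nw-r\le a .
\]
So \eqref{eq:hyp} holds with $\rho=r+a$ and some $q$.

Suppose instead that $\beta_r<a$. Then $m_n>w:=(r-a)/t$ for all large $t$, so
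every arc $[x-w,x)$ contains at most $r$ of the first $n$ points. By
\eqref{eq:count},
\[
 D_t(x)-D_t(x-w)\le r-nw\le a+w\le A .
\]
So \eqref{eq:hyp} holds with $\rho=-(r-a)$ and some $q$.

In both cases, for large $r$, the proposition applies with
$d=\lfloor\log_{64}((r-a)/A)\rfloor$. It gives
\[
 \frac{\log r}{67}+1\ \ge\ \frac{\log r}{16\log64}-O(\log\log r),
\]
with an absolute implied constant. Since $16\log64=66.54\ldots<67$, this is
false for all $r$ beyond an absolute $r_0$. Hence $\alpha_r,\beta_r\ge a$, and
\eqref{eq:ratio} gives the bound on $\mu_r$.
\end{proof}

\section{Averaging over time}

Integrals and norms are taken over $\T$. Write $\TV(f)$ for the total variation
of $f$ once around the circle. It is a translation-invariant seminorm, and an
average of functions of variation at most $V$ has variation at most $V$. Each
sawtooth $\{x_i-x\}$ has variation $2$. We use three elementary facts about
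bounded measurable functions $f$ on $\T$, where $h>0$.
\begin{enumerate}
\item[(a)] If $\int f=0$ and $f\le B$, then $\|f\|_1=2\int\max(f,0)\le2B$.
\item[(b)] $\|f(\cdot+h)-f\|_1\le h\TV(f)$. To see this, bound $|f(x+h)-f(x)|$
by the variation on $[x,x+h]$ and integrate.
\item[(c)] If $u$ is uniformly distributed on $[b,b+h]$, then
$x\mapsto\E f(x+u)$ has total variation $\|f(\cdot+h)-f\|_1/h$. Indeed, this
function is Lipschitz, with derivative $(f(x+b+h)-f(x+b))/h$ almost everywhere.
\end{enumerate}

When $t$ varies slightly in \eqref{eq:hyp}, few new points arrive, but the shift
$\rho/t$ sweeps out an interval. Averaging over $t$ therefore smooths the second
term and nearly preserves the first.

\begin{lemma}\label{lem:avg}
Assume \eqref{eq:hyp}, and let $k\ge2$ be an integer with $|\rho|\ge k^3A$.
For every integer $n\ge q$ there is a function $H_n$ on $\T$ with
\[
 \int H_n=0,\qquad H_n\le A,\qquad \TV(H_n-D_n)\le\frac{22n}{k}.
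\]
\end{lemma}

\begin{proof}
Put $\omega(h)=\|D_n(\cdot+h)-D_n\|_1$. Choose a random time $t=n/\theta$, where
$\theta$ is uniform on $[1-1/k,1]$. Then $n\le t\le n+2n/k$. For an integer
$j\ge1$, define
\[
 G_j(x)=\E\bigl[D_t(x)-D_t(x+j\rho/t)\bigr].
\]
Clearly $\int G_j=0$. Adding $j$ translates of \eqref{eq:hyp} gives $G_j\le jA$.
We will take $H_n=G_1$, and use $G_k$ to estimate its error.

The function $R_t=D_t-D_n$ is a sum of at most $2n/k$ sawtooths, so
$\TV(R_t)\le4n/k$. The shift $u=j\rho/t=\theta j\rho/n$ is uniform on an
interval of length $h_j=j|\rho|/(kn)$. Since
\[
 G_j(x)-D_n(x)=\E\bigl[R_t(x)-R_t(x+u)\bigr]-\E D_n(x+u),
\]
fact (c) gives
\begin{equation}\label{eq:tv}
 \TV(G_j-D_n)\le\frac{8n}{k}+\frac{\omega(h_j)}{h_j}.
\end{equation}

First take $j=k$, so that $h_k=|\rho|/n$. By \eqref{eq:hyp} at time $n$ and
fact (a), we have $\omega(h_k)\le2A$, whichever sign $\rho$ has. Therefore
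\[
 \TV(G_k-D_n)\le\frac{8n}{k}+\frac{2An}{|\rho|}\le\frac{10n}{k}.
\]

Next write $D_n=G_k+(D_n-G_k)$. We have $\|G_k\|_1\le2kA$ by (a), and
$h_1\ge k^2A/n$. Applying (b) to $D_n-G_k$ gives
\[
 \frac{\omega(h_1)}{h_1}
 \le\frac{2\|G_k\|_1}{h_1}+\TV(D_n-G_k)
 \le\frac{4n}{k}+\frac{10n}{k}.
\]
Now \eqref{eq:tv} with $j=1$ yields $\TV(G_1-D_n)\le22n/k$.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:max}

Apply Lemma~\ref{lem:avg} with $k=4^d$ at the times $n=iq$, for
$1\le i\le4^d$. Each error $E_i=H_{iq}-D_{iq}$ then satisfies $\TV(E_i)\le22q$.

\paragraph{Rounding the errors.}
For $0\le x<1$, let $v_i(x)$ be the variation of $E_i$ on $[0,x]$. The level sets
of the nondecreasing function $\lfloor v_i\rfloor$ split $[0,1)$ into at most
$22q+1\le23q$ intervals, some possibly single points. On each of them $E_i$
oscillates by at most $1$. Replacing $E_i$ by its supremum on each interval
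gives a step function $S_i$ with at most $23q$ breakpoints on $\T$. The function
$f_i=D_{iq}+S_i$ lies between $H_{iq}$ and $H_{iq}+1$, so
\begin{equation}\label{eq:f}
 \int f_i\ge0,\qquad f_i\le A+1 .
\end{equation}

\paragraph{Taking maxima.}
Define sets of integers by $T_0=\{0\}$ and
$T_{j+1}=T_j\cup(3\cdot4^j+T_j)$. Then $|T_j|=2^j$ and
$T_j\subseteq[0,4^j-1]$. For $0\le j\le d$ and $1\le i\le4^d-4^j+1$, put
\[
 g_{i,j}=\max_{\tau\in T_j}f_{i+\tau},
 \qquad\text{and let}\qquad
 \Phi_j=\min_i\int g_{i,j}.
\]
By \eqref{eq:f}, $\Phi_0\ge0$ and $\Phi_d\le A+1$. We show that $\Phi_j$ gains
about $1/16$ at each step.

Fix $j<d$ and $1\le i\le4^d-4^{j+1}+1$. Then $g_{i,j+1}=\max(g,\tilde g)$, where
$g=g_{i,j}$ and $\tilde g=g_{i+3\cdot4^j,\,j}$. Hence
\begin{equation}\label{eq:max}
 \int g_{i,j+1}
 =\int\frac{g+\tilde g+|g-\tilde g|}{2}
 \ge\Phi_j+\frac12\|g-\tilde g\|_1 .
\end{equation}

Cut the circle at the points $x_\nu$ with $iq<\nu\le(i+4^{j+1})q$, and at the
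breakpoints of the $2^{j+1}$ step functions $S_{i+\tau}$ with $\tau\in T_{j+1}$.
This leaves at most
\[
 K=(4^{j+1}+46\cdot2^j)\,q
\]
open arcs. On each arc, and for each $\tau\in T_{j+1}$, the function
\[
 f_{i+\tau}(x)-D_{iq}(x)=S_{i+\tau}(x)+\sum_{iq<\nu\le(i+\tau)q}\{x_\nu-x\}
\]
is affine with slope $-\tau q$. Thus $g-D_{iq}$ and $\tilde g-D_{iq}$ are
continuous and piecewise affine on the arc. The slopes of the first are at
least $-4^jq$, and those of the second are at most $-3\cdot4^jq$. So on each arc
$g-\tilde g$ increases at rate at least $\sigma=2\cdot4^jq$.

On an arc of length $\ell$, the values of $g-\tilde g$ at two points a distance
$\ell/2$ apart differ by at least $\sigma\ell/2$. Pairing the two halves of the
arc shows that it contributes at least $\sigma\ell^2/4$ to $\|g-\tilde g\|_1$.
The lengths sum to $1$, so their squares sum to at least $1/K$ by
Cauchy--Schwarz. Therefore
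\[
 \|g-\tilde g\|_1\ge\frac{\sigma}{4K}
 =\frac1{8+92\cdot2^{-j}}
 \ge\frac18-\frac32\,2^{-j}.
\]
By \eqref{eq:max}, $\Phi_{j+1}\ge\Phi_j+\frac1{16}-\frac34\,2^{-j}$. Summing over
$0\le j<d$ gives
\[
 A+1\ge\Phi_d\ge\frac d{16}-\frac32 .
\]
This proves Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}.
\qed

\end{document}
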